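\documentclass[12pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\F}{\mathbb F_2}
\newcommand{\R}{\mathbb R}
\newcommand{\KRn}[1]{\underline{KR(n)}_{\;#1}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\tD}{\widetilde D}
\newcommand{\bD}{\overline D}
\newcommand{\hP}{\widehat\Pi}
\newcommand{\bk}{\mathbf k}
\newcommand{\bK}{\mathbf K}
\newcommand{\bH}{\mathbf H}
\newcommand{\bM}{\mathbf M}
\newcommand{\bE}{\mathbf E}
\newcommand{\bA}{\mathbf A}
\newcommand{\bP}{\mathbf P}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}

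\begin{document}

\title{The Omega spectrum for Real Morava $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wilson computed the mod 2 homology Hopf algebras of the eight spaces for mod 2 $KO$-theory, the first Real Morava $K$-theory. We determine these Hopf algebras at every height, for every space in the $RO(C_2)$-graded Omega spectrum. The Dieudonn\'e modules are read off from the homology of one explicit differential on a polynomial ring. All of the Hopf algebra extension problems are solved.
\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge1$ and put $q=2^n$. Spectra are 2-local and homology has $\F$ coefficients. Let $\sigma$ be the sign representation of $C_2$ and $\rho=1+\sigma$. Choose polynomial generators of $MU_*$ that include the Araki generator $v_n$. Following Hu and Kriz \cite{HK}, kill 2 and the lifts of all the other generators in Real bordism, $M\R$. This gives an $M\R$-module $k\R(n)$ and a cofibration
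\begin{equation}\label{cof}
\Sigma^{(q-1)\rho}k\R(n)\xrightarrow{\ v\ }k\R(n)\longrightarrow H\underline{\mathbb F}_2,
\end{equation}
where $v$ is the lift of $v_n$. Inverting $v$ gives Real Morava $K$-theory, $K\R(n)$. Our spaces are
\[
\KRn{\alpha}=\Omega^\infty(\Sigma^\alpha K\R(n))^{C_2},\qquad \alpha\in RO(C_2).
\]
For $n=1$ they are the eight spaces of mod 2 $KO$-theory, whose homology Hopf algebras were found by Wilson \cite{W19}. We find them for all $n$.

A connected bicommutative Hopf algebra is determined by its Dieudonn\'e module. This is a graded abelian group with a Frobenius $F$, which doubles degrees, and a Verschiebung $V$, which halves them. We call homological degree \emph{weight}, and we call $\alpha$ the \emph{index}. Put
\[
S=\F[a,u^{\pm1}],\qquad R=S[x_0,x_1,\dots],
\]
\[
e=x_0,\qquad \beta_0=ae,\qquad \beta_i=ax_i+ux_{i-1}^2\quad(i>0),
\]
with the gradings
\[
\begin{array}{c|ccccc}
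&a&u&v&x_i&\beta_i\\ \hline
\text{weight}&0&0&0&2^i&2^i\\
\text{index}&\sigma&\sigma-1&(1-q)\rho&1&\rho
\end{array}
\]
The polynomial subring $P=S[e,\beta_1,\beta_2,\dots]$ agrees with $R$ after $a$ is inverted. Let $\nabla_m$ be the operator on $P[a^{-1}]$ that is linear over $a$, $e$ and the $\beta_i$, and has $\nabla_mu^k=\binom kmu^{k-m}$. Then
\[
Q=a^{2q-1}\nabla_q
\]
preserves $R$ and has square zero. Write $H=\bigoplus_wH_w$ for the homology of $(R,Q)$, graded by weight. For $w>0$ put
\[
\cH_w=\begin{cases}H_w[v^{\pm1}]&w\text{ even},\\ (H_w/\ker e)[v^{\pm1}]&w\text{ odd}.\end{cases}
\]
Let $V$ be the $S$-algebra map of $R$ with $Vx_0=0$ and $Vx_i=x_{i-1}$. It commutes with $Q$. For a cycle $f$, define
\[
F[f]=v\,[e^{-2}Qg],\qquad\text{where }Vg=ef.
\]
Both operators act $v$-linearly on $\cH$. Let $\Pi\subset H$ consist of the classes of cycles in $aP$. We also write $\Pi$ for the image of $\Pi[v^{\pm1}]$ in $\cH$, and put $N=\cH/\Pi$.

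We will see that $FV$ induces a map $N\to\Pi$. We will also see that $N$ has a basis, homogeneous in weight, index and power of $v$, such that each of $F$ and $V$ kills some basis elements and takes the others to distinct basis elements. Fix one. For $f,g\in\cH$, let $f\wedge g\in N$ be the sum of the basis elements that occur in both $f$ and $g$.

\begin{thm}\label{main}
For every $n\ge1$ and every $\alpha\in RO(C_2)$, the Dieudonn\'e module of the homology of the identity component of $\KRn{\alpha}$ is isomorphic to the index $\alpha$ part $\cH^\alpha$ of $\cH$, with the operators $F$ and $V$ above and the addition
\[
f\oplus g=f+g+FV(f\wedge g).
\]
\end{thm}

The algebra and the coalgebra can be read off without the basis or the twisted addition. Write $TP_m(y)=\F[y]/(y^m)$, with $TP_\infty$ a polynomial algebra.

\begin{thm}\label{second}
Take identity components throughout.
\begin{enumerate}
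\item The Poincar\'e series of $\KRn{\alpha}$ is $\prod_{w>0}(1+t^w)^{\dim\cH_w^\alpha}$.
\item Decompose $\cH^\alpha$ into cyclic $\F[F]$-modules. The algebra $H_*(\KRn\alpha)$ is a tensor product with one factor $TP_{2^r}(y_w)$ for each summand of dimension $r\le\infty$ generated in weight $w$. The cohomology algebra comes in the same way from the transpose of $V$.
\item Additively,
\[
H\cong H'\otimes\F[u^{\pm2q}]\otimes\bigotimes_{i>2n}TP_q(\beta_i),
\]
where $H'$ is the sum of the kernel and cokernel of an explicit finite matrix.
\end{enumerate}
\end{thm}

\begin{remark}
In each weight and index, Theorem \ref{main} leaves only finite linear algebra over $\F$. For $n>1$ we do not turn it into a closed list of generators like the one in \cite{W19}. The theorem shows that the Hopf algebras do not depend on the generators killed in forming $k\R(n)$.
\end{remark}

The closest earlier results are \cite{W19}, Wilson's computation for nonequivariant $K(n)$ \cite{W84}, and the work of Kitchloo and Wilson on $ER(n)$ and Real bordism \cite{KW}. We know of no earlier computation for $K\R(n)$ with $n>1$. The method of computing Dieudonn\'e modules from Brown--Gitler spectra is due to Goerss \cite{G}, following \cite{GLM}, and Pearson applied it to $ko$ \cite{Pe}. The ring $R$ and the operator $Q$ are versions of the equivariant dual Steenrod algebra and Milnor operation of \cite{HK}. Most of our work goes into the extension problems.

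Section \ref{known} collects the results we quote, and Section \ref{hopf} sets up an exact sequence relating $F$ and $V$. Section \ref{alg} studies $H$. In Section \ref{ss} we compute the Dieudonn\'e module up to extensions. Section \ref{reg} constructs preferred lifts of classes in $H$, and Section \ref{ext} uses them to solve the extensions. The last section has examples.

\section{Known results}\label{known}

Let $X$ be a spectrum and $w=2^rm$ with $m$ odd. Then $D_w(X)$ is the group of Hopf algebra maps from the Witt Hopf algebra $\F[y_0,\dots,y_r]$, $|y_i|=2^im$, to $H_*\Omega_0^\infty X$. The operator $V$ drops the last coordinate, and is zero in odd weights. We have $F(y_0,\dots,y_r)=(0,y_0^2,\dots,y_r^2)$ and $FV=VF=2$. The last coordinate identifies $D/FD$ with the indecomposables. The passage from Hopf algebras to Dieudonn\'e modules is an equivalence of categories \cite{Sch}. Put $D_0=\pi_0$, with $V=1$ and $F=2$.

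\begin{thm}[\cite{G,GLM}; see also \cite{BL}]
The circle product induces natural, associative and commutative pairings $D_w(X)\otimes D_{w'}(Y)\to D_{w+w'}(X\wedge Y)$, with
\[
V(yy')=V(y)V(y'),\qquad F(y\,Vy')=F(y)\,y'.
\]
For even $w$ there is a finite spectrum $T(w)$ and a natural isomorphism $D_w(X)\cong[T(w),X]$.
\end{thm}

Multiplication by the generator $e\in D_1(S^1)$ is the homology suspension of the last coordinate. By the standard properties of the suspension, it is onto from even to odd weights and injective from odd to even weights. Put $T(2m+1)=\Sigma T(2m)$ and $\tD_w(X)=[T(w),X]$. Thus the elements of $\tD_{2m+1}$ are formal products $ey$ with $y\in D_{2m}$, and
\begin{equation}\label{odd}
D_{2m+1}=\tD_{2m+1}/\ker e.
\end{equation}
For a $C_2$-spectrum $\bX$, write $D(\bX)$ and $\tD(\bX)$ for the sums of these groups for $(\Sigma^\alpha\bX)^{C_2}$ over all weights and indices. The weight zero part is $\bX_\star$. We usually leave index shifts out of the notation. The \emph{stem} of an element of weight $w$ and index $\alpha$ is $w-\dim\alpha$.

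Let $\bM=M\R$, and let $a$ be the Euler class of $\sigma$. The cofibre of $a$ gives an exact sequence relating $a$, the restriction $\res$, and the transfer $\tr$.

\begin{thm}[\cite{HK}]\label{hk}
Restriction gives $\pi_{*\rho}\bM\cong MU_{2*}$. In $\bM_\star$ we have $\tr(1)=2$ and $a^{2q-1}v=0$. The Borel completion $\bH$ of $H\underline{\mathbb F}_2$ has coefficients $S$, and the coefficients of $H\underline{\mathbb F}_2$ have image $\F[a,u]$ in $S$.
\end{thm}

Let $\bk$ be the Borel completion of $k\R(n)$, and put $\bK=v^{-1}\bk$. The map $K\R(n)\to\bK$ is an underlying equivalence and $a$ is nilpotent on both sides, so it is an equivalence.

\begin{thm}[\cite{RW}, {\cite[Theorem 1.5]{KW}}; see also \cite{HH}]\label{kw}
The homology of $\underline{MU}_{\;2\ell+1}$ is exterior on odd degree generators. The indecomposables of $H_*\underline{MU}_{\;2*}$ are spanned by circle products of elements of $MU_*$ and the images $b_{(i)}$ of the generators of $H_{2^{i+1}}CP^\infty$. The homology of $\Omega_0^\infty(\Sigma^{\ell\rho}\bM)^{C_2}$ is bipolynomial, and its map to the homology of the identity component of $\underline{MU}_{\;2\ell}$ is $V$ followed by a degree-doubling isomorphism.
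\end{thm}

The classes of $H_*RP^\infty$ generate a copy of $H_*BO$ in $H_*\Omega^\infty\Sigma^\infty RP^\infty$. Its Witt vectors give $\beta_i\in D_{2^i}(RP^\infty)$ with $V\beta_{i+1}=\beta_i$. Let $x\in\bM^\rho(RP^\infty)$ be the restriction of the 2-typical Real orientation. It carries the $\beta_i$ to $D(\bM)$, where $\beta_0=ae$.

By Serre's computation, the Dieudonn\'e ring of the $K(\F,*)$ is $\F[x_0,x_1,\dots]$ with $F=0$. Here $x_i$ is the image of $\beta_i$ under the generator $t\in H^1RP^\infty$. Hence $\tD(\bH)=D(\bH)=R$, and $T(w)$ has dimension $w$. The image of $x$ in $\bH^\rho(RP^\infty)$ is $at+ut^2$, so the $\beta_i$ map to the elements of $R$ with the same names.

From now on $\beta$ stands for $\beta_1,\beta_2,\dots$, and $\beta^I$ for a monomial in these. We write $\beta^{I'}$ for the result of raising every subscript by one, so $V\beta^{I'}=\beta^I$.

\begin{lem}\label{Dzero}
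Let $\cD_j$ be the part of $D(\bM)$ in the indices $\ell\rho-j$.
\begin{enumerate}
\item The ring $\cD_0$ is generated over $MU_*$ by $\beta_0,\beta_1,\dots$. The class $x^{2^j}$ carries $\beta_{i+j}$ to $\beta_i^{2^j}$ modulo $2\cD_0$.
\item In even weights, $\cD_1=a\cD_0$ and $\cD_2=a^2\cD_0$.
\end{enumerate}
\end{lem}

\begin{proof}
We use Theorem \ref{kw}. The subring in (1) is closed under $F$ and $V$. It restricts onto the Dieudonn\'e ring of $\underline{MU}_{\;2*}$, so it contains $V\cD_0=\cD_0$. The second assertion of (1) holds in the indecomposables, and $F\cD_0=2\cD_0$.

In even weights the restriction of $\cD_1$ lands in a zero group. On $\cD_0$, restriction is onto and $\ker(\tr\res)=\ker FV=\ker V=\ker\res$. So the transfer into $\cD_0$ is injective, and the restriction of $\cD_2$ vanishes. This proves (2).
\end{proof}

\section{Hopf algebras and cofibrations}\label{hopf}

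The cofibration below is Mahowald's \cite{Ma}. We need its maps to be exactly $V$ and $F$, so we give a proof. It uses the projective plane of an $H$-space, as in \cite{BT}.

\begin{prop}\label{tri}
There are cofibrations $T(w+1)\to T(2w+2)\to\Sigma^2T(2w)$ inducing long exact sequences
\[
\cdots\longrightarrow D_{2w}\xrightarrow{e^2}D_{2w+2}\xrightarrow{V}\tD_{w+1}\xrightarrow{\partial}D_{2w}\longrightarrow\cdots
\]
in which $V$ lifts the Verschiebung and $\partial(ey)=Fy$.
\end{prop}

\begin{proof}
For $w=0$, $T(2)$ is the Moore spectrum and this is clear. For $w>0$, let $X\to Y\xrightarrow{g}Z\xrightarrow{g'}\Sigma X$ be the cofibration that starts with $F\colon T(2w)\to T(w)$. Write $X_i=\Omega^\infty\Sigma^iX$, and similarly for $Y$ and $Z$. Let $y'\in H_{2w}X_0$ and $y\in H_wY_0$ be the last coordinates of the universal classes. Then $y'$ maps to $y^2$.

Attach a cone on $\Sigma X_0$ to the projective plane of $Y_0$. The resulting space $G$ maps to $Z_1$, and $G/\Sigma Y_0=(\Sigma Y_0\wedge\Sigma Y_0)\vee\Sigma^2X_0$. The class $ey\otimes ey+e^2y'$ has boundary zero, so it comes from some $y''\in H_{2w+2}G$. As for any second stage of a bar filtration, the reduced diagonal of $G$ factors through the quotient $\Sigma Y_0\wedge\Sigma Y_0$. So $y''$ has reduced coproduct $ey\otimes ey$. The Witt vector $(0,\dots,0,ey,y'')$ therefore defines $\gamma\colon T(2w+2)\to\Sigma Z$, with $g'\gamma=e^2$, and with $V\gamma=eg$ in $D_{w+1}(\Sigma Z)$.

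In cohomology $F=0$, while $e^2$ and $V$ form a short exact sequence. If $w$ is even, it follows that $\gamma$ is an equivalence, and we take $\gamma^{-1}\Sigma g$ as the lift of $V$. If $w$ is odd, the equation $V\gamma=eg$ is a commuting square of spectra. It induces a map from the cofibre of $V$ to $\Sigma^2T(2w)$, which is a cohomology isomorphism. In both cases $\partial e=\pm F$. We can remove the sign because $e^2$ has order two.
\end{proof}

\begin{lem}\label{smash}
If $X$ is a smash power of $RP^\infty$, then $\tD_w(X)=D_w(X)$.
\end{lem}

\begin{proof}
This holds for $w=1$ because $2\pi_1X=0$. For $w=2m+1>1$, the kernel of $\tD_w(X)\to D_w(X)$ is the cokernel of $V\colon D_{2m+2}(X)\to\tD_{m+1}(X)$. By induction the target is $D_{m+1}(X)$. The Verschiebung is onto on $H_*X$, hence on $H_*\Omega^\infty\Sigma^\infty X$ by the Cartan formula for Dyer--Lashof operations \cite{CLM}.
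\end{proof}

\section{$H(R,Q)$}\label{alg}

Put $z_j=ux_j$. Then $z_j^2=u\beta_{j+1}+az_{j+1}$, and by induction
\begin{equation}\label{z}
z_j=\sum_{t=0}^ja^{1-2^{t+1}}u^{2^t}\beta_{j-t}^{2^t}.
\end{equation}
The substitution $u\mapsto u+a^2\tau$ takes $z_j$ to $z_j+a\sum_t\tau^{2^t}\beta_{j-t}^{2^t}$. So it maps $R$ to $R[[\tau]]$ and is the identity mod $a$. Hence $a^{2m-1}\nabla_m$ preserves $R$ for $m>0$. In particular $Q$ does, and $Q^2=0$ because $\binom{2q}q$ is even. The operator $Q$ lowers stems by $2q-1$.

Let $X_m$ be the squarefree monomial in the $x_i$ of weight $m$, and $s(m)$ its stem. Reducing mod $a$ shows that the $X_m$ are an $S[\beta]$-basis of $R$. By \eqref{z}, $a^{s(m)}X_m$ lies in $P$ and has degree $m$ in $e$, with leading coefficient a power of $u$. So these elements are an $S[\beta]$-basis of $P$. It follows that
\begin{equation}\label{stem}
\text{an element of $R$ of stem $s$ lies in $a^{-s}P$.}
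\end{equation}
Write $S^+$ and $P^+$ for the cycles in $S$ and $P$. They are spanned by the monomials whose power $u^k$ has $\binom kq$ even. A subscript $<$ denotes the elements of degree less than $2q$ in $e$. The basis elements $X_m$, $m<2q$, of $R_<$ have stem at most $2q-2-n\le2q-3$. Therefore $QR_<\subset a^2P_<^+$.

For $i\ge1$, the Leibniz rule gives $Q(z_{n+i}f)=z_{n+i}Qf+\theta_if$, where
\[
\theta_i=\beta_i^q+\sum_{t=0}^{n-1}\beta_{n+i-t}^{2^t}\Delta_t,\qquad \Delta_t=a^{2(q-2^t)}\nabla_{q-2^t}.
\]
The $\theta_i$ commute with each other and with $Q$, and $\Delta_t\Delta_{t'}=0$. For $c\in a^jP^+$ we get boundaries
\begin{equation}\label{red}
Q(z_{n+i}c)=\theta_ic\equiv\beta_i^qc,\qquad Q(z_{n+1}u^{-q}c)\equiv e^{2q}c\pmod{a^{j+1}P^+}.
\end{equation}
The omitted terms have no larger degree in $e$ than $c$ does.

Write $I<q$ if all exponents of $\beta^I$ are less than $q$. Call a sum of monomials $a^ju^ke^m\beta^I\in P^+$ \emph{reduced} if each has $m<2q$ and $I<q$. The boundaries \eqref{red} turn any element of $a^jP^+$ into a reduced one, and turn its unreduced monomials into multiples of $a^{j+1}$. The process stops because the power of $a$ is bounded in a given index.

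Put $L=R_</aP_<$ and $L'=aP_<^+/a^{2q}P_<^+$. Write $L/\theta$ and $L'/\theta$ for the quotients by the images of all the $\theta_i$.

\begin{prop}\label{seq}
There is an exact sequence
\[
L/\theta\xrightarrow{Q}L'/\theta\longrightarrow H\longrightarrow L/\theta\xrightarrow{Q}L'/\theta,
\]
and the image of $L'/\theta$ is $\Pi$. The $a^ju^kX_m\beta^I$ with $0\le j\le s(m)$, $m<2q$ and $I<q$ are a basis of $L/\theta$. The reduced monomials with $0<j<2q$ are a basis of $L'/\theta$.
\end{prop}

\begin{proof}
Let $z_J$ run through the squarefree monomials in $z_{n+1},z_{n+2},\dots$. Then $R=\bigoplus z_JR_<$, and the subring $P[z]=P[z_{n+1},z_{n+2},\dots]$ equals $\bigoplus z_JP_<$. Filter the complexes $R/aP[z]$ and $aP[z]$ by the number of factors in $z_J$. The $E^1$ terms are the Koszul complexes of the $\theta_i$ on $L$ and $L'$.

The powers $a^jP$, $j\in\mathbb Z$, induce finite filtrations of $L$ and $L'$. The quotients are free over $\F[\beta]$, and $\theta_i$ acts on them as $\beta_i^q$. So the $\theta_i$ form a regular sequence, and the two complexes have homology $L/\theta$ and $L'/\theta$, with the stated bases. Take the long exact sequence, and note that $aP^+\subset aP[z]$.
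\end{proof}

Let $\partial\colon H_{w+1}\to H_{2w}$ be the connecting map of
\[
0\longrightarrow R_{2w}\xrightarrow{e^2}R_{2w+2}\xrightarrow{V}R_{w+1}\longrightarrow0,
\]
so that $F=v\partial e$. For a monomial of $P_<^+$, lifting $e$ to $x_1=(\beta_1+ue^2)/a$ gives
\begin{equation}\label{del}
\partial(a^ju^ke^m\beta^I)=a^{2q-1-m+j}\beta^{I'}\sum_{t=1}^m\binom mt\binom{k+t}qu^{k+t-q}\beta_1^{m-t}e^{2t-2}.
\end{equation}
Thus $\Pi$ is closed under $e$, $V$ and $\partial$. When $m=2q-1$, only the term $t=q$ is reduced. So after reduction
\begin{equation}\label{top}
\partial(a^ju^ke^{2q-1}\beta^I)\equiv a^ju^ke^{2q-2}\beta_1^{q-1}\beta^{I'}\pmod{a^{j+1}P^+}.
\end{equation}

\begin{lem}\label{cyc}\leavevmode
\begin{enumerate}
\item Every class in $H$ has a representative $y+\sum_{i=1}^{2n}z_{n+i}c_i$ with $y\in R_<$ and $c_i\in a^2P^+$.
\item For $j=1,2$, every boundary in $a^jP^+$ is an $\F[e,\beta]$-combination of elements $\theta_ic$ with $c\in a^jS^+$, and elements $Qy$ with $y$ of stem at most $2q-1-j$. A reduced boundary in $aP^+$ lies in $a^2P^+$.
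\item If $f\in H$ has even weight and both $e^2f$ and $\partial(ef)$ lie in $\Pi$, then $f\in\Pi$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $y$ be a sum of the basis elements of $L/\theta$. In $Qy\in a^2P_<^+$, only the exponents of $\beta_1,\dots,\beta_n$ can reach $q$. One step of reduction introduces only $\beta_i$ with $i\le2n$. Any later step simply deletes a term, since $\Delta_t\Delta_{t'}=0$. If $Qy=0$ in $L'/\theta$, what is left lies in $a^{2q}P_<^+=Q(aP_<)$. This gives the representatives modulo $\Pi$, and $\Pi$ is represented in $R_<$.

(2) Reduce the boundary by \eqref{red}, noting that $a^jz_{n+1}$ has stem $2q-1-j$. By Proposition \ref{seq}, the result agrees modulo $Q(aP_<)$ with the reduction of $Qy\in a^2P^+$ for some $y\in R_<$. Both assertions follow.

(3) Suppose $f\notin\Pi$. After multiplying by a power of $a$, we may assume $af\in\Pi$. The kernel of $a$ on $L/\theta$ is $P_</(a,\beta_1^q,\beta_2^q,\dots)$, and the kernel of $Q$ on this is the image of $P_<^+$. So, modulo $\Pi$, $f$ is a nonzero sum of reduced monomials $u^ke^m\beta^I$, and such monomials are independent modulo $\Pi$. By \eqref{red}, $e^2f\in\Pi$ forces every $m$ to be $2q-2$. Then \eqref{top} shows $\partial(ef)\notin\Pi$.
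\end{proof}

The proof of (1) shows that the matrix of $Q\colon L/\theta\to L'/\theta$ is a finite matrix tensored with the identity of $\F[u^{\pm2q}]\otimes\bigotimes_{i>2n}TP_q(\beta_i)$. This proves Theorem \ref{second}(3).

\section{The spectral sequence}\label{ss}

The cofibration \eqref{cof} gives a long exact sequence
\[
\tD(\bk)\xrightarrow{v}\tD(\bk)\xrightarrow{\ep}R\xrightarrow{\delta}\tD(\bk),
\]
linear over $a$, $e$ and $\beta$. We show that its Bockstein spectral sequence has just one differential.

\begin{lem}\label{neg}
We have $\ep\delta=Q$. The element $v$ kills stems $\le1-2q$, and $\ep$ is injective in negative stems.
\end{lem}

\begin{proof}
By degree, $\ep\delta(u^k)=\epsilon_ka^{2q-1}u^{k-q}$ with $\epsilon_k\in\F$. The operation exists before Borel completion, so $\epsilon_k=0$ for $0\le k<q$ by Theorem \ref{hk}. Inverting $a$ makes $v$ zero, so it makes $\ep\delta$ acyclic. Hence $\epsilon_k+\epsilon_{k+q}=1$ and $\epsilon_k=\binom kq$. By linearity $\ep\delta=Q$ on $P$, and so on $R\subset P[a^{-1}]$.

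Since $T(w)$ has dimension $w$, an element of negative stem restricts to zero. So an element of stem $-j<0$ is divisible by $a^j$. The rest follows because $a^{2q-1}v=0$ and $v$ has stem $2q-2$.
\end{proof}

Every $c\in S^+$ lifts to $\bk_\star$, because $\delta c$ has negative stem. We choose lifts of the $u^k\in S^+$ and keep their names. For $c\in aS^+$ the lift is unique. This identifies $aP^+$ with a subgroup of the formal polynomials $\bk_\star[e,\beta]$. Write $\hat\pi\in\tD(\bk)$ for the value of $\pi\in aP^+$. By \eqref{stem} and the lemma, every element of negative stem has the form $\hat\pi$, and
\begin{equation}\label{low}
\delta y=\widehat{Qy}\qquad\text{if $y$ has stem at most }2q-2.
\end{equation}

The classes $z_{n+i}$ lie outside this range. For them we use the 2-series, as in the main relation of \cite{RW}. Let $J$ be the ideal generated by 2 and the $v_jv_{j'}$ with $0<j,j'<n$.

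\begin{lem}\label{rp}
Let $i\ge1$.
\begin{enumerate}
\item There is a formal polynomial $\Theta_i\in v^{-1}\bM_\star[e,\beta]$, congruent to $\sum_{j=1}^nv_j\beta_{n+i-j}^{2^j}$ modulo $J$, whose value in $v^{-1}D(\bM)$ is zero.
\item For $c\in aP^+$, $\delta(z_{n+i}c)=\widehat{\theta_ic}$.
\item In $\bK_\star[e,\beta]$, $\Theta_ic=v\theta_ic$ for $c\in aP^+$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\Theta=\sum_{j=1}^nv_jx^{2^j}$. By Araki's formula, $[2](x)$ is a unit multiple of $\Theta$ modulo $(J,x^{2q})$. On $RP^\infty$ we have $[2](x)=0$, so there
\[
\Theta\equiv x^{2q}g(x),\qquad\Theta^2\equiv v^2x^{2q}\pmod J,
\]
where the coefficients of $g$ have stem at least $4q-2$. Work on a skeleton, where $x$ is nilpotent. After inverting $v$ we get $x^{2q}\equiv0$, and then $\Theta\equiv0$. Pulling back along $\beta_{n+i}$ and using Lemma \ref{Dzero} gives (1).

For $c\in aS^+$ and $0<j<n$, we have $\ep(v_jc)=0$. So $v_jc=vc_j$ for some $c_j\in aS^+$ whose stem is at least $q$ below that of $c$. By Lemma \ref{neg}, $J$ kills $a\bk_\star$. Since $S$ vanishes in positive stems, the coefficients of $g$ take each $u^k$ into $v^2\bk_\star$. Thus, on a skeleton, $G=a\bk_\star[x]$ satisfies
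\[
\Theta G\subset v^2x^{2q}G=\Theta^2G.
\]
As $\Theta$ is nilpotent, $\Theta G=0$. The groups involved are finite, so this passes to $RP^\infty$.

The ring $\bH^\star(RP^\infty_+)$ is free over $S[x]$ on $1$ and $z=ut$, with $z^2=ux+az$. As in \eqref{z}, $\ep\delta(zc)=x^qc+\sum_{j<n}x^{2^j}\Delta_jc$. Take $c=au^k$. Since $\Theta c=0$, there are $g_0,g_1\in S[x]$ with
\[
x^qc+\sum_{0<j<n}x^{2^j}c_j=\delta(g_0+zg_1).
\]
By degree, $g_1$ is $0$ or $c$, and $g_0$ is at most linear in $x$. Apply $\ep$ and compare powers of $x$. We get $g_1=c$, $c_j=\Delta_jc$, and $\delta g_0=x\Delta_0c$. So the formula for $\ep\delta(zc)$ holds for $\delta(zc)$ itself, and pulling back gives (2). Part (3) follows from $c_j=\Delta_jc$ and $v\Delta_0c=0$.
\end{proof}

Filter $\tD(\bK)$ by the images of the $v^s\tD(\bk)$. The filtration is finite in each weight and index, by Lemma \ref{neg} and because $R$ vanishes when $\dim\alpha<0$. Let $\hP$ be the image of $a\bK_\star[e,\beta]$ in $\tD(\bK)$.

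\begin{prop}\label{gr}\leavevmode
\begin{enumerate}
\item The group $v\tD(\bk)$ embeds in $\tD(\bK)$. The associated graded of $\tD(\bK)$ is $H[v^{\pm1}]$, and $e,V,\partial$ induce $e,V,v\partial$. The associated graded of $D(\bK)$ in positive weights is $\cH$, with its $F$ and $V$.
\item The map $\pi\mapsto\hat\pi$ is an isomorphism $\Pi[v^{\pm1}]\to\hP$, and $\partial\hat\pi=v\widehat{\partial\pi}$.
\item The classes $v^su^k\beta^I$, with $u^k\in S^+$ and $I<q$, have independent images in $D(\bK/a)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) For a cycle $f$ as in Lemma \ref{cyc}(1), equation \eqref{low} and Lemma \ref{rp}(2) give $\delta f=\widehat{Qf}=0$. So $\delta$ vanishes on all cycles, and $\ep$ is injective on $\ker v$. This gives the embedding and the associated graded.

Suppose $\ep\xi=Vg$. The usual chase in the $3\times3$ diagram of \eqref{cof} and Proposition \ref{tri} gives an $\eta$ with
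\begin{equation}\label{chase}
\partial\xi=v\eta,\qquad e^2\eta=\delta g.
\end{equation}
So $\partial$ induces $v\partial$. The sequence of Proposition \ref{tri} now has an exact associated graded, so its maps are strict for the filtration. With \eqref{odd}, this identifies the associated graded of $D(\bK)$.

(2) If $\pi$ is a boundary, then $\hat\pi$ is in the image of $\delta$, by Lemma \ref{cyc}(2), \eqref{low} and Lemma \ref{rp}(2). So the map is defined, and it is injective by (1). For $\pi=ce^m$ with $c\in aS^+$ and $0<m<2q$, take $g=cx_1^m$ in \eqref{chase}. Then $\eta$ has negative stem, so $\eta=\widehat{\partial\pi}$. Multiples of this by $\beta^I$ are covered by $\partial e=F$ and $F(y\beta^I)=F(y)\beta^{I'}$. Monomials with $m=0$ are in the image of $V$, and both sides vanish.

(3) The complex $R/a$ is the Koszul complex of the $\beta_i^q$ on $R_</a$. Its cycles lift to $\bk/a$, because $\delta R_<\subset a\tD(\bk)$. So $\tD(\bK/a)$ has associated graded $R_<[v^{\pm1}]/(a,\beta_1^q,\beta_2^q,\dots)$.
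\end{proof}

\section{Regular lifts}\label{reg}

We want lifts of the classes of $H$ that are well defined modulo $\hP$. They will be sums of pieces that are not themselves cycles, so we first construct a relative group to hold the pieces.

The spectra $(\Sigma^{\ell\rho}\bM)^{C_2}$ form a graded $E_\infty$ ring, periodic Real bordism, and every $\bM$-module gives a graded module over it. Let $\bE$ be the free graded $E_\infty$ ring on $RP^\infty$ in grading one. Each $\bE_\ell$ is the suspension spectrum of an extended power. The class $x$ maps $\bE$ to periodic Real bordism, and $a$, $e$ and the $\beta_i$ come from $D(\bE)$. We use $\bE$ because of the next lemma.

\begin{lem}\label{nice}
Let $\omega\in\tD_w(\Sigma^m\bE_\ell)$, with $m\ge-2$ if $w$ is even and $m\ge-1$ if $w$ is odd. Then $va\bk_\star\omega$ lies in the image of $va\bk_\star[e,\beta]$ in $\tD(\bk)$.
\end{lem}

\begin{proof}
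We may take $w$ even and positive. For $m\le0$, use Lemma \ref{Dzero}. For $m>0$, the homology of $\Omega^\infty\Sigma^m\bE_\ell$ is polynomial on $m$-fold suspensions \cite{CLM}. So $\omega$ is a sum of elements $F^i(e^m\omega')$, where $\omega'$ maps to $\cD_0$. The image of $va\bk_\star[e,\beta]$ is closed under $F$ by Proposition \ref{gr}.
\end{proof}

Let $\bA_w$ be the $\bE$-module of maps from $T(w)$ to $\bE$. Let $\bP_w$ be the free $\bE$-module on the monomials $e^m\beta^I$ of weight $w$, and $\iota\colon\bP_w\to\bA_w$ the evident map. For an $\bM$-module $\bX$, let $\bD_w(\bX)$ be the homotopy of the cofibre of
\[
va\wedge\iota\colon\bX\wedge_{\bE}\bP_w\longrightarrow\bX\wedge_{\bE}\bA_w.
\]
There is a long exact sequence
\[
\bX_\star[e,\beta]\xrightarrow{va}\tD(\bX)\longrightarrow\bD(\bX)\xrightarrow{h}\bX_\star[e,\beta].
\]
For $\bX=\bK$, the kernel of $h$ is $\tD(\bK)/\hP$.

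\medskip\noindent{\bf Operations.}
Consider $\bE$-module maps $\phi\colon\bA_w\to\bA_{w'}$ and $\phi_0\colon\bP_w\to\bP_{w'}$ with $\phi\iota\simeq\iota\phi_0$. Assume that each generator of $\bP_w$ goes to an index $\ell\rho+m$ with $m\ge0$, or with $m=-1$ and $w'$ even. A choice of homotopy gives a map of cofibres. Two choices differ on each generator by an element $\omega$ as in Lemma \ref{nice}. So for $\bX=\bk$ or $\bK$, \emph{the map induced on $\bD(\bX)$ does not depend on the homotopy}. It is therefore additive and functorial in $(\phi,\phi_0)$. If $\phi_0=0$, we get a map $\bD(\bK)\to\tD(\bK)/\hP$ in the same way. The argument allows the source $\bP_w\to\bA_w$ to be any map from a free $\bE$-module.

In particular $e$ and the $\beta_i$ act on $\bD$, and they commute. Also $V$ acts, with $Ve^2=0$, since it has the expected value on monomials by Lemma \ref{smash}. The formula $V\beta_i=\beta_{i-1}V$ holds when the target weight is even.

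The map $va\wedge\iota$ factors through $a$, so $\res$ extends to $\bD(\bX)\to\tD(\bX/a)$. It also factors through $v$, so $\ep$ extends to $\bD(\bk)\to R$. By the octahedral axiom, a pair $(y,p)\in R\times\bk_\star[e,\beta]$ has the form $(\ep\lambda,h\lambda)$ exactly when $\delta y$ is the value of $ap$.

Call an element \emph{small} if its stem is at most $2q-3$.

\begin{lem}\label{small}
The map $\ep\colon\bD(\bk)\to R$ is an isomorphism in stems at most $2q-3$. Its inverse $\psi$ satisfies $h\psi(y)=Qy/a\in aP^+$. Elements of negative stem vanish in $\bD(\bK)$.
\end{lem}

\begin{proof}
Surjectivity, with this value of $h$, follows from \eqref{low}. Suppose $\lambda$ is small and $\ep\lambda=0$. Then $h\lambda$ reduces to zero in $P$. Its coefficients have negative stem, so $h\lambda=0$. Thus $\lambda$ comes from some $v\eta$ with $\eta$ of negative stem. Then $\eta=\hat\pi$, and $\lambda=0$.

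If $y$ has negative stem, then $\psi(y)$ is an $\F[e,\beta]$-combination of elements $a^j\psi(u^k)$ with $j>0$. But $a$ kills $\bD_0(\bK)=(\bK/a)_\star$.
\end{proof}

Extend $\psi$ to $R_<$ by $\F[\beta]$-linearity. For $u^k\in S^+$ and $i\ge1$, consider the elements $\lambda\in\bD(\bk)$ with $\ep\lambda=az_{n+i}u^k$ and $a\,h\lambda=\theta_i(au^k)$. They form a finite set, which is nonempty by Lemma \ref{rp}(2), and $V$ maps the set for $i+1$ to the set for $i$. Choose a $V$-compatible sequence $\lambda_{i,k}$. For $j>0$ put $\zeta_i(a^ju^ke^m\beta^I)=a^je^m\beta^I\lambda_{i,k}$. Then for $c\in aP^+$,
\[
\ep\zeta_i(c)=az_{n+i}c,\qquad h\zeta_i(c)=\theta_ic.
\]
Let $\Lambda\subset\bD(\bk)$ be the $\F[a,e,\beta]$-module generated by the small elements and the $\zeta_i(c)$. Note that $\zeta_1(au^k)$ is small. By Lemma \ref{cyc}(2),
\begin{equation}\label{bdry}
\text{for every boundary $p\in a^2P^+$, some $\lambda\in\Lambda$ has $h\lambda=p/a$.}
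\end{equation}

An element of $\tD(\bK)$ is \emph{regular} if its image in $\bD(\bK)$ comes from $\Lambda$. A \emph{regular lift} of $f\in H$ is a regular element of filtration at least zero whose class in filtration zero is $f$.

\begin{prop}\label{lifts}
Every $f\in H$ has a regular lift. Two regular lifts of $f$ differ by an element of $\hP$ of positive filtration. The operators $e$ and $V$ preserve regular elements.
\end{prop}

The proof needs two lemmas.

\begin{lem}\label{div}
Fix an index and an even weight $w>0$. If $d$ is large, then $V^d\lambda=0$ for every $\lambda\in a\bD_{2^dw}(\bK)$ of that index with $h\lambda=0$.
\end{lem}

\begin{proof}
Let $G\subset\tD(\bK)$ be generated by $\hP$ and the classes in Proposition \ref{gr}(3). It is closed under $V$ in the weights we use. The map $V^{3n+1}$ kills $x_0,\dots,x_{3n}$. By Lemma \ref{cyc}(1) and \eqref{red}, it therefore raises filtration modulo $G$. In a fixed index, the filtration has a lower bound independent of the weight. So for large $d$, $V^d\lambda$ lies in $G/\hP$. Its restriction is zero because it is a multiple of $a$. It vanishes by Proposition \ref{gr}(3).
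\end{proof}

\begin{lem}\label{kos}
Let $\lambda$ be small and $i\ge1$. There are small $\lambda_j$, of the same weight as $\lambda$, such that in $\bD(\bK)$
\[
\beta_i^q\lambda=\sum_{0<j<n}\beta_{n+i-j}^{2^j}\lambda_j+\zeta_i(h\lambda).
\]
\end{lem}

\begin{proof}
For $0<j<n$, $v_j$ acts as zero on $\bH$. So $v_j\lambda=v\lambda_j$, where the stem of $\lambda_j$ is at least $q$ below that of $\lambda$. By Lemma \ref{small}, $J$ kills the image of $\lambda$ in $\bD(\bK)$. It is therefore enough to prove $\Theta_i\lambda=v\zeta_i(h\lambda)$.

Take $d$ large. Since $\Theta_{i+d}$ has value zero, it is the boundary of a homotopy class $\chi$ of $v^{-1}\bM\wedge_{\bE}(\bA/\bP)$. We may take $\Theta_i=V^d\Theta_{i+d}$, which is the boundary of $V^d\chi$.

For any maps $f\colon X\to Y$ and $f'\colon X'\to Y'$, there are two composites from $\Sigma^{-1}Cf\wedge Cf'$ to the cofibre $C(f\wedge f')$. One goes through $X\wedge Cf'$ and the other through $Cf\wedge X'$, and they agree up to sign. Apply this to $\iota$ and $va\wedge\iota$, and follow with the products $\bA\wedge_{\bE}\bA\to\bA$ and $\bP\wedge_{\bE}\bP\to\bP$. We get
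\[
\Theta_i\lambda=(V^d\chi)\cdot h\lambda\qquad\text{in }\bD(\bK).
\]
By independence of homotopies, the right side is $\F[e,\beta]$-linear in $h\lambda$, and $(V^d\chi)\cdot c=V^d(\chi\cdot c)$ for $c\in aS^+$. The element $\chi\cdot c-v\zeta_{i+d}(c)$ is a multiple of $a$, and $h$ kills it by Lemma \ref{rp}(3). So Lemma \ref{div} gives $(V^d\chi)\cdot c=v\zeta_i(c)$ for the finitely many coefficients $c$ of $h\lambda$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lifts}]
{\bf Existence.} For a cycle as in Lemma \ref{cyc}(1), $h$ kills $\psi(y)+\sum\zeta_i(c_i/a)$. So this element comes from $\tD(\bk)$.

\smallskip\noindent{\bf Uniqueness.} For monomials of $aP^+$, put
\[
\zeta_0(a^ju^ke^m\beta^I)=\beta^I\psi(a^{j+1}z_{n+1}u^{k-q}e^m).
\]
A small element of $R$ lies in $a^{3-2q}P$. Divide it by $a^{2q-1}z_{n+1}$, which has degree $2q$ in $e$ and unit leading coefficient. This shows that it lies in $R_<+a^2z_{n+1}P$. So every small element of $\bD(\bk)$ is an $\F[\beta]$-combination of small elements of the forms $\psi(a^ju^kX_m)$ with $m<2q$, $\zeta_0(a^ju^ke^m)$ and $\zeta_1(a^ju^ke^m)$.

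Given $\beta^I\lambda$ with $\lambda$ small, alternate this expansion with Lemma \ref{kos}. Consider the weight of $\lambda$ plus twice the number of factors of $\beta^I$. The expansion does not increase this number, and the lemma decreases it. So the image of $\Lambda$ in $\bD(\bK)$ consists of the sums
\[
\mu=\psi(y)+\zeta_0(c_0)+\sum_{i\ge1}\zeta_i(c_i),
\]
where the terms $a^ju^kX_m\beta^I$ of $y\in R_<$ and the terms $a^ju^ke^m\beta^I$ of $c_0$ have $I<q$.

Let $\mu$ be the image of the difference of two regular lifts of $f$. We must show $\mu=0$. Read the equation $h\mu=0$ in $P^+/(a^{2q-1},\theta_1,\theta_2,\dots)$. This module is free over $\F[e]$ on the $a^ju^k\beta^I$ with $j<2q-1$ and $I<q$. The top degree in $e$, together with \eqref{red}, shows $c_0\in a^{2q-1}P^+$. Then $\zeta_0(c_0)=0$ in $\bD(\bK)$ by Lemma \ref{small}.

Now $Qy+a\sum\theta_ic_i=Qp$ for some $p\in aP$. We can cancel this boundary by adding multiples of elements $\psi(au^k)$, which vanish in $\bD(\bK)$. So $\mu$ comes from a class $\xi\in\tD(\bk)$ with $\ep\xi=y+p+a\sum z_{n+i}c_i$. Modulo $\hP$, the class $\xi$ has positive filtration. So $[\ep\xi]\in\Pi$, and $y=0$ in $L/\theta$. By Proposition \ref{seq}, every term of $y$ has $j>s(m)$. Hence $\psi(y)=0$ in $\bD(\bK)$.

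We are left with $\mu=\sum_{i\ge1}\zeta_i(c_i)$. The equation $h\mu=0$ splits according to powers of $e$, so we may assume that the $c_i$ do not involve $e$. Raise the subscripts of every $\zeta$ and $\beta$ by $d$. The result is a multiple of $a$ that $h$ kills and that $V^d$ takes to $\mu$. So $\mu=0$ by Lemma \ref{div}.

\smallskip\noindent{\bf The operators.} The assertion for $e$ is clear. The map $V$ preserves small elements and takes $\zeta_{i+1}(au^k)$ to $\zeta_i(au^k)$. It remains to prove $V\beta_i=\beta_{i-1}V$ on $\bD(\bK)$ when the target weight is odd.

As an operation on $\tD$ of $\bE$-modules, write $V\beta_i-\beta_{i-1}V=e\nu$. Then $\nu$ kills the monomials. Also $e^2\nu=0$, because the formula holds in $D$. Next, $F\nu(\gamma)=-\partial(\beta_{i-1}V\gamma)$. For $i=1$ this is $-F(aV\gamma)=-2a\gamma=0$. For $i>1$, write $V\gamma=ey$. Then $Fy=0$, and so $F(\beta_{i-1}y)=\beta_iFy=0$. Thus $F\nu=0$.

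Hence $\nu$ induces a map $\bD(\bK)\to\tD(\bK)/\hP$ whose values are killed by $e^2$ and $F$. These values vanish, by Lemma \ref{cyc}(3) applied to their leading terms.
\end{proof}

\section{$H_*(\KRn\alpha)$}\label{ext}

Three kinds of relation have values in $\Pi$. We show that each of them lifts exactly.

\begin{prop}\label{three}
Let $f\in H$ and $\pi\in\Pi$.
\begin{enumerate}
\item If $f$ has even weight, then $FVf\in v\Pi$, and every regular lift $\xi$ of $f$ has $2\xi=\widehat{FVf}$.
\item If $Ff=v\pi$, then some regular lift $\xi$ of $f$ has $F\xi=v\hat\pi$.
\item If $f$ has positive even weight and $Vf=\pi$, then some regular lift $\xi$ of $f$ has $V\xi=\hat\pi$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The map $\tr\res\colon\bD\to\tD$ commutes with $e$ and $\beta$, and is multiplication by 2 on classes from $\tD$. It kills multiples of $a$, so it kills the $\zeta_i(c)$. If $\lambda$ is small, then $a$ kills $\tr\res\lambda$, and hence so does $\ep$. So $\tr\res\lambda=v\eta$ with $\eta$ of negative stem. Therefore $2\xi=v\hat\pi'$ for some $\pi'\in\Pi$. Since $2=FV$, leading terms give $v\pi'=FVf$.

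(2) Let $f$ have weight $w$, and represent $\pi$ by a reduced element. Then $e^2\pi$ is a boundary. By \eqref{red} and Lemma \ref{cyc}(2), every term of $\pi$ outside $a^2P^+$ has the form $au^ke^{2q-2}\beta^I$. The element $az_{n+1}u^{k-q}$ has stem $2q-2$. By \eqref{low} and \eqref{red}, it lifts to some $\gamma_k\in\bD(\bk)$ with $h\gamma_k\in u^ke^{2q}+aP^+$ and $a\,h\gamma_k=Q\ep\gamma_k$. Add up the corresponding $\beta^I\gamma_k$, and correct by an element of $\Lambda$ using \eqref{bdry}. We obtain $\gamma\in\bD_{2w+2}(\bk)$ with
\[
h\gamma=e^2p,\qquad ap=\pi.
\]
Each $V\gamma_k$ is small, so the image of $V\gamma$ in $\bD(\bK)$ comes from $\Lambda$.

Because $h\gamma=e^2p$, the class $\gamma$ lifts to the cofibre formed with the summand $e^2\bP_{2w}$ of $\bP_{2w+2}$. This cofibre maps to the cofibre of $e^2\colon\bk\wedge_{\bE}\bA_{2w}\to\bk\wedge_{\bE}\bA_{2w+2}$. We get a class $\eta\in\tD_{w+1}(\bk)$ with $\partial\eta=v\hat\pi$. Its image in $\bD$ is $V\gamma$, so it is regular. Its leading term differs from $ef$ by an element of $\ker\partial=VH$. After adding $V$ of a regular lift, $\eta$ is a regular lift of $ef$.

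Let $\xi$ be any regular lift of $f$. By Proposition \ref{lifts}, $\eta-e\xi=e\hat\pi_1+\hat\pi_0$, where $\pi_0$ and $\pi_1$ have positive filtration and $\pi_0$ does not involve $e$. Then $\partial\hat\pi_0=0$, so $F(\xi+\hat\pi_1)=v\hat\pi$.

(3) It is enough to find a regular $\xi$ of filtration at least zero with $V\xi=\hat\pi$. Its leading term differs from $f$ by an element of $e^2H$, and we can correct this by $e^2$ times a regular lift.

Let $\pi$ be reduced, of weight $w$. Terms that do not involve $e$ have preimages in $\hP$, so we may assume there are none. We have $\partial\pi=0$ in $H$. By \eqref{del}, \eqref{top} and Lemma \ref{cyc}(2), no term $a^ju^ke^m\beta^I$ of $\pi$ has $(j,m)=(1,2q-1)$. So every term has $m-j\le2q-3$, and the cycle $\partial\pi$ given by \eqref{del} is a boundary in $a^2P^+$.

Let $\bY$ be the pullback of $V\colon\bA_{2w}\to\bA_w$ along $\iota$. There is a cofibration $\bA_{2w-2}\to\bY\to\bP_w$ with connecting map $\partial\iota$. Define $\bY_m$ in the same way from the single monomial $e^m$. Since $\partial(e^m\beta^I)=\beta^{I'}\partial(e^m)$, there is a map $\bY_m\to\bY$ that extends $\beta^{I'}$ and covers $e^m\mapsto e^m\beta^I$. The two composites
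\begin{equation}\label{two}
\bY_m\longrightarrow\bY\longrightarrow\bA_{2w},\qquad \bY_m\longrightarrow\bA_{2m}\xrightarrow{\beta^{I'}}\bA_{2w}
\end{equation}
agree on $\bA_{2m-2}$. So their difference is the projection to the generator $e^m$, followed by some $\omega\in D_{2w}(\Sigma^m\bE_\ell)$.

Form relative groups for $\bP_{2m-2}\to\bY_m$ and $\bP_{2w-2}\to\bY$, as in the definition of $\bD(\bk)$. Consider a term $ce^m\beta^I$ of $\pi$. By Proposition \ref{gr}(2), the first group has an element that projects to $ce^m$ and has $h$ equal to $\partial(ce^m)/a$. Its image in $\bD_{2m}(\bk)$ has stem $m-j$, so it is small.

Map these elements to the second group and add them. The sum projects to $\pi$, and $h$ takes it to $\partial\pi/a$. Subtract the element of $\Lambda$ supplied by \eqref{bdry}. The result lifts to the homotopy of $\bk\wedge_{\bE}\bY$, and its image $\xi\in D_{2w}(\bk)$ has $V\xi=\hat\pi$. By \eqref{two}, the image of $\xi$ in $\bD(\bK)$ comes from $\Lambda$ apart from the terms $c\omega$. These vanish there by Lemma \ref{nice}. So $\xi$ is regular.
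\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
On $\cH$ we have $FV=VF$ by Proposition \ref{gr}(1). This operator kills $\Pi$, because $2\hP=0$. It takes values in $\Pi$ by Proposition \ref{three}(1). By Lemma \ref{cyc}(3), $F$ is injective on $FN$. So in $N$ we have
\[
VN\subset\ker F,\qquad FN\subset\ker V,\qquad \ker F\cap FN=0.
\]
Choose a homogeneous Jordan basis for $V$ on $N/FN$, allowing infinite chains, in which the tops of chains that lie in $\ker F$ span $\ker F/VN$. This is possible because a flag and a subspace have a common adapted basis. Lift it to $N$, inside $\ker F$ whenever possible, and adjoin the nonzero images under powers of $F$. This is a basis of the kind used in the introduction. Any such basis is a disjoint union of chains of two types:
\begin{enumerate}
\item[(i)] $b,Vb,\dots,V^rb$ with $V^{r+1}b=0$, together with $Fb,F^2b,\dots$ unless $Fb=0$;
\item[(ii)] $b_0,b_1,\dots$ with $Vb_{i+1}=b_i$ and $Vb_0=0$.
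\end{enumerate}

The operation $\wedge$ is symmetric and bilinear, and commutes with $F$ and $V$. So $(\cH,\oplus)$ is a Dieudonn\'e module, with $f\oplus f=FVf$. Lift the basis to homogeneous elements $f_b\in\cH$, compatibly with the arrows within each chain. For type (ii) this is an inverse limit of nonempty finite sets. As a group, $(\cH,\oplus)$ is generated by $\Pi$ and the $f_b$, subject to $f_b\oplus f_b=FVf_b$. We map it to $D(\bK)$ by $\pi\mapsto\hat\pi$ and by lifting the $f_b$, one chain at a time.

For a chain of type (i), put $f=f_b$. After multiplying by a power of $v$, we may represent $f$ in $H$. Choose a regular lift $\xi$ of $f$. If $Fb=0$, choose it with $F\xi=\widehat{Ff}$, using Proposition \ref{three}(2).

Suppose $g=V^rf$ has even weight. Then $Vg\in\Pi$ holds in $\cH$, and we claim it holds in $H$. Only the case where $Vg$ has odd weight needs checking. Write $Vg=eg'$. Then $e^2g'\in\Pi$ and $\partial(eg')=0$, so $g'\in\Pi$ by Lemma \ref{cyc}(3).

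By Proposition \ref{three}(3), $g$ now has a regular lift $\gamma$ with $V\gamma=\widehat{Vg}$. By Proposition \ref{lifts}, $V^r\xi-\gamma$ is an element of $\hP$ of positive filtration. Write it as $e^2\hat\pi_1+V^r\hat\pi_0$, where $\pi_0$ has positive filtration and does not involve $e$. Since $\hat\pi_0\in V\hP$, we have $F\hat\pi_0=0$. Replacing $\xi$ by $\xi-\hat\pi_0$ gives
\[
V^{r+1}\xi=\widehat{V^{r+1}f},
\]
and does not change $F\xi$. If $g$ has odd weight, this equation is trivial.

We also have $2\xi=\widehat{FVf}$ in $D(\bK)$, by Proposition \ref{three}(1) in even weight and trivially in odd weight. Send $V^if$ to $V^i\xi$ and $F^if$ to $F^i\xi$. The remaining values of 2, $F$ and $V$ on these elements follow from $FV=VF=2$, so all relations are respected.

For a chain of type (ii), the same argument lifts each initial segment compatibly with $V$ and 2. There are finitely many such lifts of each segment, so we can pass to the inverse limit. The action of $F$ again follows from $FV=2$.

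We now have a map of Dieudonn\'e modules $(\cH,\oplus)\to D(\bK)$ that takes each homogeneous element to a lift of itself. It is an isomorphism in positive weights by Proposition \ref{gr}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
A simple Dieudonn\'e module in weight $w$ corresponds to an exterior algebra on one generator of degree $w$. This gives (1). The Borel decomposition of the algebra is determined by the orders of the groups $F^rD_w$, and that of its dual by the orders of the $V^rD_w$. By Theorem \ref{main}, these are the orders of $F^r\cH_w^\alpha$ and $V^r\cH_w^\alpha$. This gives (2). Part (3) was proved in Section \ref{alg}.
\end{proof}

\section{Examples}

{\bf $n=1$.} The periodicities $v$ and $u^4$ reduce the index to an integer $i$ mod 8. The elements $a,u,e,x_1,\beta_j$ have $i=-1,-2,1,1,0$. In even weights the matrix of Proposition \ref{seq} comes from $Q(u^k)=a^3\binom k2u^{k-2}$ and
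\[
Qx_1=0,\quad Q(ux_1)=a^2e^2,\quad Q(u^2x_1)=a^2(\beta_1+ue^2),\quad Q(u^3x_1)=a^2u\beta_1.
\]
There is one squarefree monomial $\beta^I$ in each even weight, and we get these values of $\dim\cH_w^i$.
\[
\begin{array}{c|cccccccc}
i&0&1&2&3&4&5&6&7\\ \hline
w\equiv2\ (4)&2&2&1&0&0&1&2&2\\
w\equiv0\ (4)&2&2&1&1&1&1&2&2
\end{array}
\]
They agree with \cite{W19}. The truncation at height four that Wilson finds for $i=6$ comes from $F(u)=va^2$.

\medskip\noindent{\bf $n=2$.} The periodicities $v$ and $u^8$ leave 48 spaces. With $[k]=\binom k4u^{k-4}$, the matrix in even weights comes from $Q(u^k)=a^7[k]$ and
\begin{align*}
Q(u^kx_1)&=a^6(\beta_1[k]+e^2[k+1]),\\
Q(u^kx_2)&=a^6\beta_2[k]+a^4(\beta_1^2[k+1]+e^4[k+3]),\\
Q(u^kx_1x_2)&=a^5\beta_2(\beta_1[k]+e^2[k+1])\\
&\quad+a^3(\beta_1^3[k+1]+\beta_1^2e^2[k+2]+\beta_1e^4[k+3]+e^6[k+4]).
\end{align*}

\medskip\noindent{\bf All $n$.} In index 1, $R$ is spanned by the $x_i$. The elements $x_0,\dots,x_n$ are cycles and the others are not. So the cohomology of $\KRn1$ has a tensor factor $TP_{2^{n+1}}(y_1)$, and the finite truncation heights are unbounded as $n$ grows.

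\end{document}
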